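\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{P}}
\newcommand{\fx}{\mathfrak{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Div}{\mathbf{Div}}
\newcommand{\ov}{\mathcal{O}^{\mathrm{vir}}_M}
\newcommand{\ls}{|L|}
\newcommand{\p}{\mathbb{P}}
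\newcommand{\bc}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Higher direct images on an arbitrary surface]{Higher direct images via the Hilbert-Chow morphism on an arbitrary surface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:M\to\ls$ be the Hilbert-Chow morphism of a moduli space of 1-dimensional semistable sheaves on any smooth complex projective surface. Over the whole locus of curves $C$ with $h^0(\mo_C)=1$, we show that the higher direct images of the virtual structure sheaf of $M$ are the exterior powers of the bundle with fibers $H^1(\mo_C)$. We deduce Yuan's formula for $R^i\pi_*\mo_M$ with no condition on the surface and no codimension hypothesis. The formula holds for every nef and big $L$ if $-K_X$ is nef. If $h^2(\mo_X)=h^1(\mo_X(L))=0$ and $L$ is nef and big with a smooth member, it holds if and only if $M$ has the expected dimension. This can fail for very ample $L$ with $L.K_X<0$.
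\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\subsection{The main result.}
The ground field is $\bc$.

Fix a smooth connected projective surface $X$, an ample class $H$, a nonzero effective divisor class $L$ and an integer $\chi$. Let $M=M(L,\chi)$ be the moduli scheme of $H$-semistable 1-dimensional sheaves $F$ with $\det F\cong\mo_X(L)$ and $\chi(F)=\chi$. Strictly semistable sheaves are allowed throughout. Taking Fitting supports gives the Hilbert-Chow morphism
\[\pi:M\to\ls.\]
Put $\ell=\dim\ls$ and $g=1+\frac12L.(L+K_X)$, and let $p:\mc\to\ls$ be the universal curve. The sheaf $V=R^1p_*\mo_{\mc}$ is locally free of rank $g$ on the open set
\[\ls^{\circ}=\{C\in\ls : h^0(\mo_C)=1\},\]
and its fibers at all other points are larger. If $L$ is nef and big, or if $\ls$ contains an integral curve, then $\ls^\circ=\ls$ (Lemma \ref{base}). We study the formula
\begin{equation}\label{F}R^i\pi_*\mo_M\cong\wedge^iV\quad\text{for all }i.\end{equation}

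Yuan \cite[Theorem 1.1]{Y1} proved (\ref{F}) under the following hypotheses: $h^2(\mo_X)=h^1(\mo_X(-L))=0$, $L.K_X<0$, $M$ has rational singularities, $\ls$ has a smooth member, and both the locus of non-integral curves and its preimage in $M$ have codimension $\geq2$. In that case $V\cong\mo^{\oplus q}\oplus\mo(-1)^{\oplus g-q}$ with $q=h^1(\mo_X)$.

The scheme $M$ carries a \emph{virtual structure sheaf} $\ov$. This is a sheaf of dg algebras in degrees $\leq0$ with $\mh^0(\ov)=\mo_M$, see \S\ref{svir}. For it none of these hypotheses is needed.

\begin{thm}\label{T1}For all $X,H,L,\chi$ we have
\[R\pi_*\ov\cong\bigoplus_{i=0}^g\wedge^iV[-i]\quad\text{on }\ls^\circ,\]
and the cup product on $\bigoplus_iR^i\pi_*\ov$ is the exterior product.
\end{thm}

From this we get the following for the ordinary structure sheaf. Part (1) contains Yuan's theorem, and part (2) assumes nothing about $M$.

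\begin{thm}\label{T2}Formula (\ref{F}) holds on all of $\ls$ in each of the following cases.
\begin{enumerate}
\item $M$ has rational singularities and $\ls$ contains a smooth connected curve.
\item $L$ is nef and big, and $K_X.D\leq0$ whenever $D$ is a multiple component of a curve in $\ls$ (for instance, $-K_X$ is nef).
\end{enumerate}
In case (2), $\pi$ is flat and $H^i(\pi^{-1}(C),\mo)\cong\wedge^iH^1(\mo_C)$ for every $C\in\ls$.
\end{thm}

The next theorem says exactly what has to be assumed about $M$.

\begin{thm}\label{T3}Suppose that $h^2(\mo_X)=0$ or that $X$ is not of general type. Let $L$ be nef and big with $h^1(\mo_X(L))=0$, and let $\ls$ contain a smooth curve. Then
\[\text{(\ref{F}) holds}\iff\dim M=\ell+g\iff\ov=\mo_M.\]
If these conditions hold, then $M$ is Gorenstein.
\end{thm}

\begin{coro}\label{C1}\leavevmode
\begin{enumerate}
\item For all $X,H,L,\chi$, the fibers of $\pi$ over $\ls^\circ$ are nonempty and connected.
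\item If $X$ is a K3 surface and $L$ is nef and big, then $R^i\pi_*\mo_M\cong\Omega^i_{\ls}$.
\item Let $X$ be rational with $-K_X$ nef, or an Enriques surface, and let $L$ be nef and big. Then $R^i\pi_*\mo_M\cong\mo_{\ls}(-i)^{\oplus\binom gi}$. The polynomial $\chi(M,\pi^*\mo_{\ls}(m))$ equals $\binom{m+\ell-g}{\ell-g}$ if $\ell\geq g$, and vanishes otherwise.
\end{enumerate}
\end{coro}
\begin{proof}By Theorem \ref{T1} and base change, the structure sheaf of a derived fiber has $H^0=\bc$. This gives (1). In (2) and (3), Theorem \ref{T2} (2) applies, and by (\ref{tri}) below $V$ is the kernel of $H^2(\mo_X(-L))\otimes\mo(-1)\to H^2(\mo_X)\otimes\mo$. This kernel is $\Omega^1_{\ls}$ in case (2), by the Euler sequence, and $\mo(-1)^{\oplus g}$ in case (3). In the latter case $R\pi_*\mo_M$ has the same class in $K_0(\ls)$ as the intersection of $g$ general hyperplanes.
\end{proof}

\begin{rem}In \S\ref{sex} we give a very ample $L$ with $L.K_X<0$, on a surface with $h^2(\mo_X)=0$, for which (\ref{F}) is false. So $\ov$ cannot be replaced by $\mo_M$ in Theorem \ref{T1}. Nor can $\ls^\circ$ be replaced by $\ls$: if $L$ is twice a ruling of $\p^1\times\p^1$ and $\chi$ is odd, then $M$ is empty. We do not know whether the first equivalence in Theorem \ref{T3} remains true without the hypotheses on $X$ and on $h^1(\mo_X(L))$.
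\end{rem}

\begin{rem}The cohomology of the structure sheaf of a compactified Jacobian was computed by Arinkin \cite{Ar} for integral planar curves, and by Melo, Rapagnetta and Viviani \cite{MRV} for fine compactified Jacobians of reduced planar curves. Frenkel and Teleman \cite{FT} proved an analogue for the stack of all Higgs bundles. When all sheaves are stable, Corollary \ref{C1} (2) is due to Matsushita \cite{Ma}. For $\p^2$, the formula for the Euler characteristic is the conjecture of Chung and Moon \cite{ChM} proved in \cite{Y1}. We use none of these results.
\end{rem}

\begin{rem}We join $M$ to a relative Hilbert scheme of points by varying the stability of pairs, as Thaddeus \cite{Th} did for bundles on a curve. The use of local cohomology and weights to cross a wall is due to Teleman \cite{Te}, and for derived stacks to Halpern-Leistner \cite{HL1,HL2}. Lemma \ref{loc} is a form of their argument. Weights alone suffice for numerically connected curves. To reach all curves with $h^0(\mo_C)=1$, we prove at the same time a vanishing theorem for twisted tautological complexes, Proposition \ref{wall} (2).
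\end{rem}

The three theorems are proved in Section 2.

\section{Proof of the main result.}
\subsection{The virtual structure sheaf.}\label{svir}
A curve $C$ is \emph{numerically connected} if $C_1.C_2>0$ whenever $C=C_1+C_2$ with $C_1,C_2$ effective and nonzero. By the Hodge index theorem every nef and big curve has this property.

\begin{lemma}\label{base}On $\ls^\circ$ we have $Rp_*\mo_{\mc}\cong\mo\oplus V[-1]$. If $L$ is nef and big, or if $\ls$ contains an integral curve, then $\ls^\circ=\ls$.
\end{lemma}
\begin{proof}The equation of $\mc$ gives a triangle on $\ls$
\begin{equation}\label{tri}R\Gamma(\mo_X(-L))\otimes\mo(-1)\to R\Gamma(\mo_X)\otimes\mo\to Rp_*\mo_{\mc}.\end{equation}
The first term has no nonzero map to $\mo$. So the projection of the second term onto $H^0(\mo_X)\otimes\mo$ induces a retraction of $\mo\to Rp_*\mo_{\mc}$.

A numerically connected curve has $h^0(\mo_C)=1$ \cite[II.12]{BHPV}. Suppose that $\ls$ has an integral member, $\ell>0$ and $L$ is not big. Then $L^2=0$, and the integral member is disjoint from all the others. So $\ls$ consists of the fibers of a morphism $X\to\p^1$ with connected fibers, and these have $h^0(\mo_C)=1$ \cite[III.11]{BHPV}.
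\end{proof}

From now on pullbacks, tensor products and fiber products are derived. A morphism is \emph{quasi-smooth} if its tangent complex is perfect with fibers in degrees $\leq1$. The rank of this complex is the virtual dimension. A quasi-smooth morphism is flat if the dimension of its classical fibers is at most the virtual dimension. The moduli stacks of sheaves and pairs below have affine diagonal. For those of finite type, direct images therefore commute with direct sums and with arbitrary base change \cite[\S1.4]{DG}. We write $R\Gamma_X$ and $\RHom_X$ for cohomology along $X$ in families.

Let $\Coh$ be the derived stack of pure 1-dimensional sheaves on $X$, including the zero sheaf \cite{TV}. Its tangent complex is $\RHom_X(F,F)[1]$, so it is quasi-smooth. We will often use that $\chi(F,G)=-c_1(F).c_1(G)$ for 1-dimensional sheaves. Let $\Div\subset\operatorname{Map}(X,[\mathbb A^1/\mathbb G_m])$ be the derived scheme of line bundles with a nonzero section. Its truncation is the Hilbert scheme of effective divisors, and its tangent complex at $C$ is $R\Gamma(\mo_C(C))$.

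The Fitting support lifts to a morphism $\dv:\Coh\to\Div$ as follows (a derived Hilbert-Chow map is also constructed by Toda \cite{To}). Let $\mathcal Y$ be the stack of perfect complexes of rank $0$ and Tor-amplitude $[-1,0]$. The spaces of square matrices form a smooth atlas of $\mathcal Y$. The reduced complement of the acyclic locus is a Cartier divisor, given in each chart by the determinant. It defines a map $\mathcal Y\to[\mathbb A^1/\mathbb G_m]$, whose line bundle is the determinant of the universal complex \cite{KM}. Since $\Coh$ is open in $\operatorname{Map}(X,\mathcal Y)$, composition gives $\dv$. It is unchanged when sheaves are tensored with a line bundle.

For a numerical class $\beta$, let $\fm=\fm(\beta,\chi)\subset\Coh$ be the open substack of semistable sheaves with these invariants. A subscript denotes base change over $\Div$. Thus $\fm_C$ is the derived fiber over a curve $C$. If $\beta$ is the class of $L$, the truncation of $\fm_{\ls}$ is the usual moduli stack, and $M$ is its good moduli space. Let $\eta$ be the map to $M$. We define
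\[\ov=R\eta_*\mo_{\fm_{\ls}}.\]
As $\eta_*$ is exact and preserves coherence, $\bM=(M,\ov)$ is a derived scheme over $\ls$ with truncation $M$. Tensoring with $\mo_X(H)$ changes $\chi$ by $H.\beta$ and preserves all these objects, so we may take $\chi$ as large as we wish.

\begin{lemma}\label{qs}Let $F$ be pure with Fitting support $C$ and schematic support $C'$, and put $C''=C-C'$. If $H^1(\mo_{C''}(C))=0$, then $\dv$ is quasi-smooth at $F$, of virtual dimension $p_a(C)-1$.
\end{lemma}
\begin{proof}The tangent complex of $\dv$ at $F$ is $R\Gamma(X,K)$, where $K$ is the fiber of $R\mathcal Hom(F,F)[1]\to\mo_C(C)$. Its rank is $C^2-\chi(\mo_C(C))=p_a(C)-1$. The complex $K$ is supported on $C$ and lies in degrees $\leq1$. So $H^j(X,K)=0$ for $j>2$, and $H^2(X,K)=H^1(X,\mh^1(K))$.

Present $F$ locally by an $r\times r$ matrix. The map $\mathcal Ext^1(F,F)\to\mo_C(C)$ is induced by the derivative of the determinant, so its image is generated by the minors of size $r-1$. At the generic point of a component $\{f=0\}$ of $C$, write $F=\bigoplus\mo/(f^{a_j})$ with $a_1\geq a_2\geq\cdots$. There the minors generate $(f^{a_2+a_3+\cdots})$, which is the ideal of $C''$. Hence $\mh^1(K)$ surjects onto $\mo_{C''}(C)$ with 0-dimensional kernel, and $H^2(X,K)=0$.
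\end{proof}

Let $\fp=\Tot(R\Gamma_X(F))\to\Coh$ be the stack of pairs $(F,s)$, where $s$ is a section of $F$, possibly zero. It is quasi-smooth and contains $\Coh$ as the zero section. We write $\omega$ for dualizing complexes and $\mathbb L$ for cotangent complexes.

\begin{lemma}\label{om}Let $\fx$ be a quasi-smooth stack of finite type with a locally closed immersion into $\fp$. Then $\omega_{\fx}\cong\det\mathbb L_{\fx}[\operatorname{vdim}\fx]$.
\end{lemma}
\begin{proof}Take $m'\gg m\gg0$ and write $\fx=[Y/GL_r]$, where $Y$ is the frame bundle of $R\Gamma_X(F(mH))$. The truncation of $Y$ is quasi-affine over a Quot scheme, so the equivariant line bundle $\det R\Gamma_X(F(m'H))$ on $Y$ is ample. A finite-dimensional representation of sections of a high power immerses $Y$ in a projective space (see \cite{An} for ampleness on derived schemes). Thus $\fx$ has a closed immersion into a smooth quotient stack, and this immersion is quasi-smooth. Now apply Grothendieck's formula \cite[Chapter 9, \S7]{GR}: a quasi-smooth closed immersion $f$ with normal bundle $N_f$ has $f^!\mo\cong\det N_f[-\operatorname{rk}N_f]$.
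\end{proof}

For a line bundle $\xi$ on $X$ put $\lambda(\xi)=\det R\Gamma_X(F\otimes\xi)\otimes\det R\Gamma_X(F)^{-1}$. A \emph{complex of type} $(\xi,k)$ is a complex on $\Coh$ of the form
\[\mt=\lambda(\xi)\otimes\RHom_X(F,A_1)\otimes\cdots\otimes\RHom_X(F,A_k),\qquad A_j\in D^b(X),\]
or a pullback of such a complex. Scalar automorphisms of $F$ act on it with weight $\xi.c_1(F)-k$. The structure sheaf has type $(\mo_X,0)$.

\begin{lemma}\label{det}If $u\in K_0(X)$ has rank $0$, then $\det R\Gamma_X(F\otimes u)\cong\lambda(\det u)$ on $\Coh_C$. In particular $\lambda$ is multiplicative on $\Coh_C$, and the automorphism $F\mapsto F(H)$ of $\Coh_C$ preserves types.
\end{lemma}
\begin{proof}The left side is additive in $u$. The classes of rank $0$ and trivial determinant are generated by classes of points. A point $x$ gives the line bundle $\det F|_x$, which is pulled back from $\Div$ and so is trivial on $\Coh_C$.
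\end{proof}

\subsection{Hilbert schemes of points on curves.}
Let $\mathcal Z_n\subset X^{[n]}\times X$ be the universal subscheme and $\mathcal I_n$ its ideal. For $A\in D^b(X)$ put $A^{[n]}=R\Gamma_X(\mo_{\mathcal Z_n}\otimes A)$. For a line bundle $\xi$, the bundle $\xi^{\boxtimes n}$ descends to the symmetric product $X^{(n)}$. Let $\xi_n$ be its pullback to $X^{[n]}$, so that $\det\xi^{[n]}\cong\xi_n\otimes\det\mo^{[n]}$.

The punctual Hilbert scheme of length $n$ of a smooth surface has dimension $n-1$ \cite{Br}. Hence $\dim C^{[n]}\leq n$ for every curve $C\subset X$, reduced or not. So $C^{[n]}$ is the zero scheme of a regular section of $\mo_X(C)^{[n]}$. The same holds for the relative Hilbert scheme $\mc^{[n]}\subset X^{[n]}\times\ls$ and the bundle $\mo_X(L)^{[n]}\boxtimes\mo(1)$.

We use the recursion of \cite[\S\S1--2]{EGL}. The nested Hilbert scheme $Y=X^{[n-1,n]}$ is smooth and irreducible, with projections $\psi:Y\to X^{[n]}$ and $\varphi=(\varphi_1,x):Y\to X^{[n-1]}\times X$. We have $Y=\p(\mathcal I_{n-1})$ and a triangle
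\begin{equation}\label{n1}x^*A\otimes\mo_Y(1)\to\psi^*A^{[n]}\to\varphi_1^*A^{[n-1]}.\end{equation}
Choose a locally free resolution $0\to W_1\to W_0\to\mathcal I_{n-1}\to0$. Then $Y$ is the zero scheme of a regular section of $W_1^\vee(1)$ on $\p(W_0)$. The Koszul complex gives
\begin{equation}\label{n2}R\varphi_*\mo_Y(-1)\cong\mo,\qquad R\varphi_*\mo_Y(j)\cong\Sym^j[W_1\to W_0]\quad(j\geq0),\end{equation}
and the last complex is a direct summand of $\mathcal I_{n-1}^{\otimes j}$. Finally $(\psi,x):Y\to\mathcal Z_n$ is a resolution, and $\mathcal Z_n$ has rational singularities \cite{So}. So
\begin{equation}\label{n3}R\psi_*x^*A\cong A^{[n]}.\end{equation}
The vanishing used for part (1) below also follows from Krug's results \cite{Kr}.

\begin{prop}\label{hilb}\leavevmode
\begin{enumerate}
\item The map $\rho:\mc^{[n]}\to X^{(n)}\times\ls$ satisfies $R\rho_*\mo=\mo_{\mc^{(n)}}$, where $\mc^{(n)}$ is the relative symmetric product. The same holds for a single curve.
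\item If $H^0(\xi|_C)=0$ and $n>k+h^1(\xi|_C)$, then for all $A_1,\dots,A_k\in D^b(X)$
\[R\Gamma(C^{[n]},\xi_n\otimes A_1^{[n]}\otimes\cdots\otimes A_k^{[n]})=0.\]
\end{enumerate}
\end{prop}
\begin{proof}(1) The statement is local on the target. So we may take the base affine, and replace $X$ by an affine open set $U$ on which the family has an equation $f$. We omit the base from the notation.

We claim that $\wedge^k(\mo^{[n]})^\vee$ has no higher cohomology on $U^{[n]}$. By (\ref{n3}) and the trace, $\mo$ is a summand of $R\psi_*\mo$, so we may pull back by $\psi$. By (\ref{n1}) the pullback is an extension of $\varphi_1^*\wedge^{k-1}(\mo^{[n-1]})^\vee\otimes\mo_Y(-1)$ by $\varphi_1^*\wedge^k(\mo^{[n-1]})^\vee$. The claim follows from (\ref{n2}) by induction on $n$.

By the Koszul resolution, $\mo_{\mc^{[n]}}$ has no higher cohomology, and its $H^0$ is the cokernel of the map $H^0((\mo^{[n]})^\vee)\to\mo(U^n)^{S_n}$ given by evaluation on $f$. A function $h$ on $U\times U^{(n-1)}$ defines a function on $\mathcal Z_n$ by (\ref{n3}), and hence a section $a\mapsto\operatorname{tr}(ha)$ of $(\mo^{[n]})^\vee$. Every section is of this form. Indeed, this is true where the $n$ points are distinct, and the complement of that locus has codimension $2$ in the normal variety $U\times U^{(n-1)}$. So the image consists of the functions
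\[\sum_jf(x_j)\,h(x_j;x_1,\dots,\widehat{x_j},\dots,x_n).\]
These are the invariants in the ideal $(f(x_1),\dots,f(x_n))$, and they form the ideal of $\mc^{(n)}$.

(2) We use induction on $k$. For $k=0$, part (1) and the K\"unneth formula give $\wedge^nH^1(\xi|_C)[-n]$, which is zero. Let $k>0$, and let $\mk_n$ be the Koszul resolution of $\mo_{C^{[n]}}$ on $X^{[n]}$. By (\ref{n3}) we have to compute
\[R\Gamma\bigl(Y,\psi^*(\mk_n\otimes\xi_n\otimes A_1^{[n]}\otimes\cdots\otimes A_{k-1}^{[n]})\otimes x^*A_k\bigr).\]
By (\ref{n1}), $\psi^*\mk_n$ has the subcomplex $\varphi_1^*\mk_{n-1}$, with quotient $\varphi_1^*\mk_{n-1}\otimes x^*\mo_X(-C)\otimes\mo_Y(-1)[1]$. Also $\psi^*\xi_n=\varphi_1^*\xi_{n-1}\otimes x^*\xi$. Apply (\ref{n1}) to each of the $k-1$ remaining factors, and then use (\ref{n2}). It is then enough to show that
\[R\Gamma\Bigl(C^{[n-1]},\ \xi_{n-1}\otimes\bigotimes_{a\in I}A_a^{[n-1]}\otimes R\Gamma_X(\mathcal I_{n-1}^{\otimes j}\otimes A)\Bigr)=0\]
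for $I\subset\{1,\dots,k-1\}$, $0\leq j\leq k-1-|I|$ and $A\in D^b(X)$.

For $j=0$ the last factor is constant. For $j>0$ it equals $R\Gamma_{X^j}(\mathcal I_{n-1}^{\boxtimes j}\otimes\Delta_*A)$, where $\Delta:X\to X^j$ is the diagonal. External tensor products generate $D^b(X^j)$ under shifts, cones and summands. Moreover $R\Gamma_X(\mathcal I_{n-1}\otimes A')$ is the fiber of $R\Gamma(A')\otimes\mo\to A'^{[n-1]}$. So the last factor is built, by these operations, from products of at most $j$ complexes of the form $A'^{[n-1]}$. Since $|I|+j\leq k-1$, the induction hypothesis applies.
\end{proof}

Let $\bP=\bP(\beta,\chi)\subset\fp$ be the open substack of pairs with invariants $(\beta,\chi)$ such that $s$ has 0-dimensional cokernel. Put $n=\chi+\frac12\beta.(\beta+K_X)$. By \cite[Proposition B.8]{PT}, the truncation of $\bP$ is the relative Hilbert scheme of $n$ points on the curves of class $\beta$. The pair attached to $Z\subset C$ is determined by the inclusion
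\begin{equation}\label{dual}R\mathcal Hom(F,\mo_X)[1]\cong I_{Z/C}(C)\subset\mo_C(C).\end{equation}

\begin{lemma}\label{pt}We have $\bP_{\ls}\cong\mc^{[n]}$ and $\bP_C\cong C^{[n]}$ as derived schemes. If $H^0(\xi|_C)=0$ and $n>k+h^1(\xi|_C)$, then $R\Gamma(\bP_C,\mt)=0$ for every $\mt$ of type $(\xi,k)$.
\end{lemma}
\begin{proof}Here $F$ contains $\mo_C$, so $C''=0$ in Lemma \ref{qs}. Thus $\bP\to\Div$ is quasi-smooth of virtual dimension $n$. Its fibers have dimension $\leq n$, so it is flat. This gives the first statement.

By (\ref{dual}), $\RHom_X(F,A)$ is an extension of a constant complex and a shift of $A(C)^{[n]}$. By Serre duality, $\det R\Gamma_X(F\otimes\xi)$ is therefore the inverse of $\det(\xi^{-1}(K_X+C))^{[n]}$. Hence $\lambda(\xi)\cong\xi_n$, and Proposition \ref{hilb} (2) applies.
\end{proof}

\subsection{Removing a closed substack.}
\begin{lemma}\label{loc}Let $i:S\to\fx$ be a closed immersion of stacks as in Lemma \ref{om}, and put $N=\mathbb L_i^\vee[1]$. Let $\mt$ be a perfect complex on $\fx$ such that
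\[R\Gamma(S,i^*\mt\otimes\det N\otimes N^{\otimes m})=0\quad\text{for all }m\geq0.\]
Then the restriction $R\Gamma(\fx,\mt)\to R\Gamma(\fx\setminus S,\mt)$ is an isomorphism.
\end{lemma}
\begin{proof}Let $j$ be the inclusion of $\fx\setminus S$, and let $\mj$ be the fiber of $\mo_{\fx}\to i_*\mo_S$. It lies in degrees $\leq0$ and has coherent cohomology.

\emph{Step 1:} For every bounded below quasi-coherent complex $\mathcal G$,
\[\operatorname{colim}_m\RHom(\mj^{\otimes m},\mathcal G)\cong R\Gamma(\fx\setminus S,\mathcal G).\]

This is clear for $Rj_*j^*\mathcal G$, so we may assume $j^*\mathcal G=0$. Each cohomology group of the left side depends on finitely many cohomology sheaves of $\mathcal G$, and commutes with filtered colimits of sheaves. So we may assume that $\mathcal G$ is a coherent sheaf killed by the ideal of $S$. Then $\mathcal G=i_*\mathcal G'$, and the $m$-th term is $\RHom(i^*\mj^{\otimes m},\mathcal G')$. The map $i^*\mj\to\mo_S$ is zero, because $\mo_S\to i^*i_*\mo_S$ has a retraction. So all transition maps vanish, as required.

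\emph{Step 2:} For $\mathcal G=\mt$ all transition maps are isomorphisms.

Note that $\mt$ is bounded, since $\fx$ is quasi-smooth. The fibers of the transition maps are $\RHom(i^*\mj^{\otimes m},i^!\mt)$. By Lemma \ref{om}, $i^!\mt$ is a shift of $i^*\mt\otimes\det N$ on each component of $S$.

The complex $i^*\mj[1]$ is the augmentation ideal of the $\mo_S$-algebra $i^*i_*\mo_S$. Locally this algebra has a semi-free model with generators in degrees $\leq-1$. The derived powers of the augmentation ideal form a canonical filtration. Its $a$-th term lies in degrees $\leq-a$, and its $a$-th quotient is $\Sym^a\mathbb L_i$. (This is the filtration behind Quillen's fundamental spectral sequence \cite[\S6]{Qu}.) So, up to a complex in arbitrarily negative degrees, $i^*\mj^{\otimes m}$ is a finite extension of shifts of summands of tensor powers of $N^\vee$. These have no maps of any degree to $i^!\mt$, by hypothesis. As $i^!\mt$ is bounded below, $\RHom(i^*\mj^{\otimes m},i^!\mt)=0$.
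\end{proof}

\subsection{Wall-crossing for pairs.}\label{swall}
Put $d(F)=H.c_1(F)$ and $\mu(F)=\chi(F)/d(F)$. For $t\in\mathbb Q$, call a pair $(F,s)$ \emph{$t$-semistable} if
\begin{itemize}
\item[(a)] every nonzero subsheaf of $F$ has slope $\leq t$, and
\item[(b)] every pure 1-dimensional quotient of $\operatorname{coker}(s)$ has slope $\geq t$.
\end{itemize}
Call it \emph{$t^-$-stable} if moreover the inequalities in (a) are strict, and \emph{$t^+$-stable} if those in (b) are strict.

Fix $(\beta,\chi)$ and put $d=H.\beta$, $\mu=\chi/d$. The pairs with these invariants satisfying the three conditions form open substacks $\fp^t\supset\fp^{t-},\fp^{t+}$ of $\fp$. They are of finite type by (a). We only use $t\geq\mu$ in $\frac1{d!}\mathbb Z$. All the slopes that occur lie in $\frac1{d!}\mathbb Z$, so $\fp^{t+}=\fp^{t'-}$ for consecutive values $t<t'$.

For $t=\mu$, condition (a) says that $F$ is semistable, and it implies (b). For $t\gg0$ we have $\fp^{t+}=\bP$. Indeed, the image of $s$ is $\mo_{C'}$ for a curve $C'$ of bounded degree, possibly zero. So the slopes in (b) are bounded above independently of the pair, and (b) forces the cokernel to be 0-dimensional. Conversely $\bP$ is bounded, so it satisfies (a) for $t\gg0$. We get a finite chain of stacks over $\Div$
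\begin{equation}\label{chain}\fm\leftarrow\Tot_{\fm}(R\Gamma_X(F))=\fp^\mu\supset\fp^{\mu+}=\fp^{t_1-}\subset\fp^{t_1}\supset\fp^{t_1+}\subset\cdots\supset\bP.\end{equation}

We now stratify $\fp^t\setminus\fp^{t\pm}$. Let $(F,s)\in\fp^t$. For the sign $-$, let $G$ be the largest subsheaf of $F$ of slope $t$. For the sign $+$, let $G$ be the largest quotient of $\operatorname{coker}(s)$ of slope $t$. These are Harder-Narasimhan factors or zero, so $G$ is semistable, and $G=0$ exactly on $\fp^{t\pm}$. We obtain sequences
\[(-)\quad0\to G\to F\to F_1\to0,\qquad\qquad(+)\quad0\to F_1\to F\to G\to0.\]
In both cases $s$ induces a section $s_1$ of the pure sheaf $F_1$, and $(F_1,s_1)$ is $t^\pm$-stable. Conversely, every such extension of a $t^\pm$-stable pair and a semistable sheaf of slope $t$ is $t$-semistable, since (a) and (b) are preserved by extensions. Write $C_1=\dv F_1$, $C_2=\dv G$ and $J=\operatorname{cone}(s_1:\mo_X\to F_1)$.

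Fix the sign and an integer $e$ with $1\leq e\leq d$. Let $S$ be the derived stack of these sequences with $d(G)=e$, together with a section of $F$ in case $(-)$ and of $F_1$ in case $(+)$. Let $Z\subset\fp\times\Coh$ be the open substack of the corresponding data $((F_1,s_1),G)$. Let $\fx\subset\fp^t$ be the locus $d(G)\leq e$, which is open by properness of Quot schemes. We have maps
\[Z\xleftarrow{\ \kappa\ }S\xrightarrow{\ i\ }\fx.\]
The truncation of $i$ is a relative Quot scheme of $F$, respectively of $\operatorname{coker}(s)$. Its geometric fibers have at most one point, by maximality of $G$. Their tangent spaces $\Hom(G,F_1)$, respectively $\Hom(\operatorname{coker}s_1,G)$, vanish by stability. So $i$ is a closed immersion onto the locus $d(G)=e$.

The map $\kappa$ is the total space of a perfect complex $\me$ on $Z$, and $\mathbb L_i^\vee[1]=\kappa^*N$, where
\begin{equation}\label{EN}
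\begin{array}{lll}
(-)\quad&\me=\RHom_X(J,G)[1],\quad&N=\RHom_X(G,F_1)[1],\\[2pt]
(+)\quad&\me=\RHom_X(G,F_1)[1],\quad&N=\RHom_X(J,G)[1].
\end{array}
\end{equation}
Indeed, in case $(-)$ an extension with a lift of $s_1$ is a map $J\to G[1]$, and the fiber of $i$ parametrizes subobjects $G\to F$ with cone $F_1$. In case $(+)$ an extension is a map $G\to F_1[1]$, and the fiber of $i$ parametrizes maps $\operatorname{cone}(s)\to G$ with fiber $J$. In both cases $\me$ has amplitude $[-1,1]$. So $S$ is quasi-smooth and $R\kappa_*\mo_S=\bigoplus_{a\geq0}\Sym^a\me^\vee$.

Suppose that $i^*\mt$ is a finite extension of complexes $\kappa^*\mt'$. Then Lemma \ref{loc} allows us to remove $S$ from $\fx$ as soon as each $\mt'$ satisfies
\begin{equation}\label{need}R\Gamma\bigl(Z,\mt'\otimes\det N\otimes N^{\otimes m}\otimes(\me^\vee)^{\otimes a}\bigr)=0\quad\text{for all }m,a\geq0.\end{equation}
Removing the strata for $e=d,d-1,\dots,1$ in turn leads from $\fp^t$ to $\fp^{t\pm}$. Since $\dv F=C_1+C_2$, all of this may be restricted to an open subset of $\Div$.

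\begin{prop}\label{wall}Let $\beta$ be a nonzero effective class, $\xi$ a line bundle on $X$ and $k\geq0$.
\begin{enumerate}
\item Let $U\subset\Div$ be an open set of curves of class $\beta$ such that
\begin{equation}\label{cond}H^0(\xi(-C_1)|_{C_2})=0\quad\text{whenever }C_1+C_2\in U,\ \ C_1,C_2>0.\end{equation}
Let $k=\xi.\beta$, and let $\chi$ be large in terms of $\beta$ and $\xi$. Then for every $\mt$ of type $(\xi,k)$, all maps in (\ref{chain}), restricted to $U$, induce isomorphisms on $R\Gamma(-,\mt)$.
\item Let $C$ be a curve of class $\beta$ with $H^0(\xi|_C)=0$. Then $R\Gamma(\fm(\beta,\chi)_C,\mt)=0$ for every $\chi$ and every $\mt$ of type $(\xi,k)$.
\end{enumerate}
\end{prop}
\begin{proof}We use induction on $d=H.\beta$, and assume (2) for all classes of smaller degree, all $\xi$ and all $k$. Steps 1--3 prove (1).

\emph{Step 1: the map $\fp^\mu\to\fm$.} The direct image of $\mt$ is $\bigoplus_a\mt\otimes\Sym^aR\Gamma_X(F)^\vee$. Scalars act on the $a$-th summand with weight $-a$, so only $a=0$ contributes to cohomology.

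For the remaining maps we check (\ref{need}). The complex $i^*\mt$ is a finite extension of pullbacks of complexes $\mt'=\mt_1\boxtimes\mt_2$, where $\mt_1$ has type $(\xi,k_1)$ in $F_1$, $\mt_2$ has type $(\xi,k_2)$ in $G$, and $k_1+k_2=k$.

\emph{Step 2: the sign $+$, $t\geq\mu$.} Let $\mathbb G_m$ act by scalars on $G$ alone. By (\ref{EN}), $N$ and $\me^\vee$ have weight $1$, and $\det N$ has weight
\begin{equation}\label{rk}\operatorname{rk}N=C_1.C_2+\chi(G).\end{equation}
So the weight of the complex in (\ref{need}) is at least $\xi.C_2-k+C_1.C_2+\chi(G)$. Only finitely many numerical classes $C_2$ occur, and $\chi(G)=te\geq\chi/d$. So the weight is positive for large $\chi$, and (\ref{need}) follows.

\emph{Step 3: the sign $-$, $t>\mu$.} Here $F_1\neq0$, so $e<d$. For each class $\beta_2$ of $G$, the stack $Z$ is the base change of $\fm(\beta_2,te)\to\Div$ to an open substack $Z'\subset\fp\times\Div$. The good moduli space of $\fm(\beta_2,te)$ is projective. Hence the direct image on $Z'$ of the complex in (\ref{need}) is bounded above and has coherent cohomology. By base change and Nakayama's lemma, we may fix $(F_1,s_1)$ and $C_2$, and prove that this complex has no cohomology on $\fm(\beta_2,te)_{C_2}$.

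By Serre duality,
\[\me^\vee\cong\RHom_X(G,J\otimes K_X)[1],\qquad\det N\cong\det R\Gamma_X(G\otimes F_1^\vee\otimes K_X),\]
where $F_1^\vee$ is the derived dual. The class of $F_1^\vee\otimes K_X$ has rank $0$ and determinant $\mo_X(-C_1)$. So Lemma \ref{det} gives $\lambda(\xi)\otimes\det N\cong\lambda(\xi(-C_1))$. Up to a constant factor, the complex in (\ref{need}) therefore has type $(\xi(-C_1),k_2+m+a)$. By (\ref{cond}) and the induction hypothesis, it has no cohomology.

\emph{Step 4: proof of (2).} If $k\neq\xi.\beta$, then $\mt$ has nonzero weight and there is nothing to prove. Otherwise we may take $\chi$ large, by Lemma \ref{det}. Let $U$ be an affine neighborhood of $C$ such that $\xi$ has no sections on any curve in $U$. Then (\ref{cond}) holds, because $\xi(-C_1)|_{C_2}$ is a subsheaf of $\xi|_{C_1+C_2}$. By (1) and base change, $R\Gamma(\fm_C,\mt)\cong R\Gamma(\bP_C,\mt)$. This vanishes by Lemma \ref{pt}.
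\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}.}
\begin{proof}[Proof of Theorem \ref{T1}]Let $\beta$ be the class of $L$. Take $\chi$ large, so that in particular $n=\chi+g-1>g$. Suppose that $h^0(\mo_C)=1$ and $C=C_1+C_2$ with $C_1,C_2>0$. Then $\mo_{C_2}(-C_1)$ is a proper ideal of $\mo_C$, so it has no sections. Hence Proposition \ref{wall} (1) applies to $\mt=\mo$ on every open set of such curves.

Over these curves, the pullback maps along (\ref{chain}) thus identify the direct images of the structure sheaves, together with their products. We base change to $\ls^\circ$. By Lemma \ref{pt}, Proposition \ref{hilb} (1), the K\"unneth formula and Lemma \ref{base},
\[R\pi_*\ov\cong\bigl((Rp_*\mo_{\mc})^{\otimes n}\bigr)^{S_n}\cong\bigl((\mo\oplus V[-1])^{\otimes n}\bigr)^{S_n}\cong\bigoplus_{i=0}^g\wedge^iV[-i].\]
A local section $v$ of $V$ corresponds to $\sum_j\operatorname{pr}_j^*v$. The product of $i$ such classes is a nonzero constant times the symmetrization of $v_1\otimes\cdots\otimes v_i\otimes1\otimes\cdots\otimes1$. So the cup product $\wedge^iR^1\pi_*\ov\to R^i\pi_*\ov$ is an isomorphism.
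\end{proof}

Let $\ls^{sm}$ be the set of smooth connected curves. By Lemma \ref{qs}, $\fm_{\ls}$ is flat over $\ls^{sm}$. So over this set $\ov=\mo_M$, and $M$ is the relative Picard variety, which is smooth of dimension $\ell+g$.

\begin{proof}[Proof of Theorem \ref{T2}]In both cases $\ls^\circ=\ls$.

(1) The scheme $M$ is normal, and it is connected by Corollary \ref{C1} (1). So it is irreducible of dimension $\ell+g$. Put $\mathcal A=R\pi_*\ov$, and consider the algebra map $\alpha:\mathcal A\to R\pi_*\mo_M$ and the projection $\tau:\mathcal A\to\det V[-g]$.

The complex $\pi^!\det V[-g]$ on $M$ lies in degrees $\geq0$, because $\dim M=\ell+g$. By duality, $\Hom(R\pi_*\mathcal G[j],\det V[-g])=0$ for every coherent sheaf $\mathcal G$ on $M$ and every $j\geq1$. The fiber of $\ov\to\mo_M$ lies in degrees $\leq-1$, and $R\pi_*$ has finite cohomological dimension. Hence the fiber of $\alpha$ has no nonzero map to $\det V[-g]$, and $\tau=\tau'\alpha$ for some $\tau':R\pi_*\mo_M\to\det V[-g]$.

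Multiplication followed by $\tau'$ gives a map $R\pi_*\mo_M\to\mathcal A^\vee\otimes\det V[-g]$. Its composite with $\alpha$ is an isomorphism, since the pairings $\wedge^iV\otimes\wedge^{g-i}V\to\det V$ are perfect. Thus $R\pi_*\mo_M\cong\mathcal A\oplus\mathcal B$, where $\mathcal B$ vanishes on $\ls^{sm}$.

Let $\widetilde M\to M$ be a resolution. As $M$ has rational singularities, the Grothendieck dual of $\mathcal B$ is, up to shift, a summand of the derived direct image of the canonical bundle of $\widetilde M$. The cohomology sheaves of the latter are torsion free, by Koll\'ar's theorem \cite[Theorem 2.1]{Ko}. So $\mathcal B=0$.

(2) Let $F,C,C''$ be as in Lemma \ref{qs}, with $C\in\ls$. If $H^1(\mo_{C''}(C))\neq0$, there is a nonzero map $\mo_{C''}(C)\to\mo_{C''}(K_X+C'')$. Its image is $\mo_B(C)$ for a curve $0<B\leq C''$. This image lies in the subsheaf killed by the ideal of $B$, which is $\mo_B(K_X+B)$. Comparing Euler characteristics gives $K_X.B\geq B.(C-B)>0$. This is impossible, since all components of $B$ are multiple components of $C$. So $\fm_{\ls}\to\ls$ is quasi-smooth of virtual dimension $g-1$.

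Let $D$ be an integral curve. By \cite[Theorem 1.2]{Y2}, the stack of pure sheaves with Fitting support $mD$ has dimension $\leq p_a(mD)-1$ if $m=1$ or $K_X.D\leq0$. Extensions of two pure sheaves on curves $C_1,C_2$ without common components form a stack of dimension $C_1.C_2$. Filtering by components, as in \cite[Corollary 1.3]{Y2}, we see that all fibers of $\fm_{\ls}\to\ls$ have dimension $\leq g-1$. So this morphism is flat. Hence $\ov=\mo_M$, and $\pi$ is flat because $\eta_*$ is exact. Theorem \ref{T1} and base change finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}.}
In this subsection $X$ and $L$ are as in Theorem \ref{T3}. In the notation of Lemma \ref{qs}, the group $H^1(\mo_{C''}(C))$ injects into $H^2(\mo_X(C'))=H^0(K_X-C')^\vee$. The divisor $C'$ is big, since it has the same support as $C$. So $K_X-C'$ is not effective under either hypothesis on $X$. Therefore $\fm_{\ls}$ is quasi-smooth, of virtual dimension $\ell+g-1$. Write $\boldsymbol\pi:\bM\to\ls$ for the projection.

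\begin{prop}\label{gor}The complex $\Lambda=\boldsymbol\pi^!\det V[-g]$ is a line bundle on $\bM$, and its restriction to $M$ is numerically trivial.
\end{prop}
\begin{proof}Take $\chi$ large, so that $W=R\Gamma_X(F)$ is a vector bundle of rank $\chi\geq2$ on $\fm$. Put $\ml=\det W^{-1}$ and $\bQ=\fp^{\mu+}_{\ls}$. The truncation of $\bQ$ is a moduli space of coherent systems with no strictly semistable objects, so it is a projective scheme \cite{LP}. Let $\sigma:\bQ\to\bM$ be the projection.

\emph{Step 1:} $R\sigma_*\mo\cong\mo_{\bM}$ and $R\sigma_*\ml\cong\mo_{\bM}[1-\chi]$.

Consider the strata of \S\ref{swall} for $t=\mu$ and the sign $+$. There $F$ is S-equivalent to $F_1\oplus G$. So the strata may be restricted to any open subset of the good moduli space of $\fm$. All curves of class $\beta$ are numerically connected. By (\ref{rk}), $\det N$ has positive weight on every stratum. The weight of $\ml\otimes\det N$ is $C_1.C_2$. This is positive except on the stratum $F_1=0$, which is the zero section of $W$.

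By Lemma \ref{loc} and base change to $\ls$, we may therefore compute $R\sigma_*\mo$ on $\Tot(W)$, and $R\sigma_*\ml$ on the complement of the zero section. The corresponding direct images on $\fm_{\ls}$ are $\Sym W^\vee$, and an extension of $\Sym W[1-\chi]$ by $\ml\otimes\Sym W^\vee$. Their parts of weight zero are $\mo$ and $\mo[1-\chi]$.

\emph{Step 2:} $\Lambda$ is a line bundle.

Let $F=\bigoplus F_j\otimes W_j$ be polystable. The group $GL(W_j)$ acts on the fiber of $\det\mathbb L_{\fm_{\ls}}$ at $F$ by the determinant to the power $\chi(F,F_j)-\chi(F_j,F)=0$. By \cite[Theorem 10.3]{Al}, the restriction of this line bundle to the truncation descends to $M$. Trivializations over affine open subsets of $M$ lift to $\fm_{\ls}$, as $\eta_*$ is exact. So $\det\mathbb L_{\fm_{\ls}}=\eta^*\mk$ for a line bundle $\mk$ on $\bM$.

By Lemma \ref{om}, $\omega_{\bQ}\cong\sigma^*\mk\otimes\ml[\ell+g-1+\chi]$. Duality for the proper map $\sigma$ and Step 1 give
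\begin{equation}\label{omM}\omega_{\bM}\cong R\mathcal Hom(R\sigma_*\mo,\omega_{\bM})\cong R\sigma_*\omega_{\bQ}\cong\mk[\ell+g].\end{equation}
Hence $\Lambda=\mk\otimes\boldsymbol\pi^*(\det V\otimes K_{\ls}^{-1})$.

\emph{Step 3:} $\Lambda$ is numerically trivial.

The map $\sigma$ is proper and surjective, so we may compute degrees on a smooth projective curve mapping to $\bQ$. Let $h$ be the degree of $\mo_{\ls}(1)$ on it. We have $\eta^*\Lambda=\det\mathbb L_{\Coh}\otimes\det\mathbb L_{\Div}^{-1}\otimes\det V$. The universal sheaf has determinant $\mo_X(L)\boxtimes\mo(1)$, and
\[\operatorname{ch}(F^\vee)\operatorname{ch}(F)=-c_1(F)^2+(\text{terms of degree}\geq4).\]
By Grothendieck-Riemann-Roch, $\det\mathbb L_{\Coh}$ has degree $(L.K_X)h$. The tangent complex of $\Div$ is the cone of $R\Gamma(\mo_X)\otimes\mo\to R\Gamma(\mo_X(L))\otimes\mo(1)$, so it has degree $\chi(\mo_X(L))h$. By (\ref{tri}), $V$ has degree $-\chi(\mo_X(-L))h$. The sum of the three degrees is zero by Riemann-Roch.
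\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]Since $\fm_{\ls}$ is quasi-smooth, there is a largest $a\geq0$ with $\mh^{-a}(\ov)\neq0$. By (\ref{omM}), the lowest cohomology sheaf of $\omega_{\bM}$ lies in degree $-(\ell+g+a)$. On the other hand, $\omega_{\bM}$ is an iterated extension of the complexes $R\mathcal Hom_M(\mh^{-j}(\ov),\omega_M)[-j]$ for $j\geq0$. The $j$-th one lies in degrees $\geq j-\dim M$, and the one for $j=0$ is nonzero in degree $-\dim M$. Therefore
\[\dim M=\ell+g+a.\]
So $\dim M=\ell+g$ if and only if $\ov=\mo_M$. In that case $M$ is Gorenstein by (\ref{omM}), and (\ref{F}) holds by Theorem \ref{T1}.

Conversely, assume (\ref{F}), and let $\iota:M\to\bM$ be the inclusion. The projection of $R\pi_*\mo_M$ onto its top cohomology $\det V[-g]$ is adjoint to a map $\iota_*\mo_M\to\Lambda$. Consider the composite
\[\theta:\mo_{\bM}\to\iota_*\mo_M\to\Lambda.\]
This section is not identically zero on the smooth variety $\pi^{-1}(\ls^{sm})$. On an integral projective variety, a section of a numerically trivial line bundle is either zero or nowhere zero. As $M$ is connected, $\theta$ vanishes nowhere. So $\theta$ is an isomorphism. It factors through a sheaf in degree $0$, and hence $\mh^{-j}(\ov)=0$ for all $j>0$.
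\end{proof}

\subsection{An example where the formula fails.}\label{sex}
Let $D$ be a smooth curve of genus $2$, and let $r:X=\p(\mo_D\oplus K_D)\to D$. We identify $D$ with the section of self-intersection $-2$, so that $K_X\equiv-2D$. Let $\mathfrak n$ be a divisor of degree $17$ on $D$, and put $L=6D+r^*\mathfrak n$.

\begin{prop}The class $L$ is very ample, $L.K_X<0$, and $h^2(\mo_X)=h^1(\mo_X(\pm L))=0$. For $\chi=1$ and every $H$, formula (\ref{F}) is false.
\end{prop}
\begin{proof}The class $D+r^*(\mathfrak n-5K_D)$ is very ample by \cite[Exercise V.2.11]{Ha}, and $D+r^*K_D$ is base point free. So $L$ is very ample and $h^1(\mo_X(-L))=0$. The sheaf $r_*\mo_X(L)$ is a sum of line bundles of degrees $5,7,\dots,17$, so $h^1(\mo_X(L))=0$ and $\ell=69$. Also $L^2=132$ and $L.K_X=-10$, so $g=62$. By Theorem \ref{T3} it suffices to show that $\dim M>131$.

Let $E$ be a stable bundle of rank $6$ on $D$ with $\chi(E)=1$. Let $E'\subset E$ be a subsheaf with quotient $\bigoplus_{j=1}^{17}\bc_{x_j}$, where $\sum x_j\in|\mathfrak n|$ is reduced. Then $F=r^*E/r^*E'(-D)$ is pure with determinant $\mo_X(L)$. With $f_j=r^{-1}(x_j)$ we have
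\[0\to\bigoplus_j\mo_{f_j}(-1)\to F\to E\to0,\]
where $E$ is the ordinary restriction of $F$ to $D$. So $\chi(F)=1$.

Let $F'\subsetneq F$. If the image of $F'$ in $E$ is a proper subsheaf, then $\chi(F')\leq0$, because $E$ is stable and $\bigoplus\mo_{f_j}(-1)$ has no sections. Otherwise the support of $F/F'$ misses $D$. It is then finite, and again $\chi(F')\leq0$. So $F$ is stable for every $H$.

The sheaf $F$ determines $E$. It also determines $E'$, as the image in $E$ of the sections of $F$ supported on $D$. There are $37$ parameters for $E$, $15$ for $\sum x_j$, and $17\cdot5$ for the quotients. Hence $\dim M\geq137$.
\end{proof}

\end{document}
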